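\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The Limiting Solution of Lagrange's Ballistic Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large-time behavior of Lagrange's problem, in which a
uniform gas at rest in a tube pushes out a projectile of finite mass.
We prove that neither shocks nor vacuum ever form, for any adiabatic
exponent $\gamma\ge1$ and any mass. Since the work of Love and Pidduck
[Phil.~Trans.~Roy.~Soc.~A, {\bf 222} (1922), 167--226] it has been
conjectured that the flow tends to a separable solution. We prove the
conjecture for $\gamma=1$ and disprove it for every $\gamma>1$, where
it fails for all masses outside a discrete set.
\end{abstract}

\section{Introduction}

The system of isentropic gas dynamics
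\begin{equation}\label{sys}
\left\{
\begin{array}{rcl}
v_t-u_x&=&0,\\[2mm]
u_t+p(v)_x&=&0,
\end{array}
\right.
\qquad p(v)=\frac{v^{-\gamma}}{\gamma},\quad \gamma\ge1,
\end{equation}
posed for $t>0$, $0<x<1$ with the conditions
\begin{equation}\label{data}
(v,u)(0,x)=(1,0),\qquad u(t,0)=0,\qquad Mu_t(t,1)=p(v(t,1)),
\end{equation}
is Lagrange's problem, the basic model of interior ballistics. Here
$x$ is the mass coordinate, $v$ the specific volume and $u$ the
velocity. The breech is at $x=0$, the projectile is at $x=1$, and
$M>0$ is the mass of the projectile divided by that of the gas. The
position of a gas particle is $y(t,x)=\int_0^xv\,dx$.

Love and Pidduck \cite{LP} computed the first several reflections of
the rarefaction wave for $\gamma=11/9$. Pidduck also found separable
solutions $y=a(t)Y(x)$, studied further by Kent \cite{Kent}, which
satisfy the boundary conditions but not the initial condition. With
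$Y(0)=0$ and $Y(1)=1$, they are given by $\ddot a=\kappa a^{-\gamma}$ and
\begin{equation}\label{Y}
\kappa Y+\big(p(Y')\big)'=0,\qquad M\kappa=p(Y'(1)).
\end{equation}
Writing $x=\int_0^{Y(x)}\varrho(s)\,ds$, one finds for $\gamma>1$
\begin{equation}\label{kent}
\varrho(s)=\varrho_0(1-bs^2)^{\frac1{\gamma-1}},\qquad
\frac1M=\frac{2\gamma}{\gamma-1}\,\frac{b}{1-b}
\int_0^1\Big(\frac{1-bs^2}{1-b}\Big)^{\frac1{\gamma-1}}ds,
\end{equation}
where $\varrho_0$ is fixed by $\int_0^1\varrho=1$. The last expression
increases from $0$ to $\infty$ on $0<b<1$ with positive derivative, so
$b$ is a real-analytic function of $M$. For $\gamma=1$ one has
$\varrho=\varrho_0e^{-bs^2}$ and $1/M=2b\int_0^1e^{b(1-s^2)}ds$.

This is known as the Pidduck--Kent {\it limiting solution}. The name
expresses Pidduck's conjecture that the solution of
\eqref{sys}--\eqref{data} approaches it as the projectile travels; see
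the accounts of Corner \cite{Corner} and Seigel \cite{Seigel}. In terms
of the pressure and of the velocity, the conjecture says that
\begin{equation}\label{P}
\frac{p(v(t,x))}{p(v(t,0))}\longrightarrow
\Big(\frac{Y'(0)}{Y'(x)}\Big)^{\gamma},\qquad
\frac{u(t,x)}{u(t,1)}\longrightarrow Y(x),
\end{equation}
uniformly in $x$ as $t\to\infty$. {\sl Our aim is to decide whether
\eqref{P} is true.} The answer is yes for the isothermal gas and no for
every other polytropic gas. For each $\gamma>1$, both limits in
\eqref{P} fail for all $M$ outside a discrete set, and for all $M$ below
an explicit value. We do not know whether this discrete set is always
empty. The global existence theorem, the negative result and the
positive result are stated at the ends of Sections 2, 3 and 4.

To our knowledge there was no earlier rigorous analysis of \eqref{P}.
Borsche, Colombo and Garavello \cite{BCG} proved well-posedness of a
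coupled gas--body model in the class of weak solutions. For a cloud
expanding freely into vacuum, Zel'dovich and Raizer \cite{ZR} explain
on physical grounds that the final density profile need not be
universal. For isothermal flows in the whole space, Carles,
Carrapatoso and Hillairet \cite{CCH} proved weak convergence of the
rescaled density to a Gaussian. The conjecture concerns one particular
initial state, so non-universality for general data does not decide
it. We follow the kink at the head of the wave through all its
reflections and locate it in the limit profile.

\section{Estimates along characteristics}

Let $\theta=(\gamma-1)/2$, $c=v^{-(\gamma+1)/2}$ and
$\partial_\pm=\partial_t\pm c\,\partial_x$. Put $h=v^{-\theta}/\theta$ if
$\gamma>1$ and $h=-\log v$ if $\gamma=1$, so that $dh/dv=-c$. The Riemann
invariants
$$
w=u+h,\qquad z=u-h
$$
satisfy $\partial_+w=\partial_-z=0$. Define
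$$
\alpha=\partial_-v=w_x,\qquad \beta=\partial_+v=z_x .
$$
Then $w_t=-c\alpha$, $z_t=c\beta$, and \eqref{sys} decomposes along the
characteristics as
\begin{equation}\label{dec}
\begin{cases}
\partial_+\alpha=k\alpha\beta-k\alpha^2,\\[2mm]
\partial_-\beta=k\alpha\beta-k\beta^2,
\end{cases}
\qquad k=-\frac{c'(v)}{2c}=\frac{\gamma+1}{4v}.
\end{equation}
These Riccati equations go back to Lax \cite{Lax}. Dai and Zhang
\cite{DZ} and Lei and Zheng \cite{LZ} used a decomposition of this
form, and the fact that it preserves signs, for the pressure gradient
equation. Chen \cite{Chen} used the maximum principle for \eqref{dec}
on the whole line. Here the boundary feeds the gradients. Indeed
$u_t=c(\beta-\alpha)/2$, so \eqref{data} gives
\begin{equation}\label{bc}
\alpha=\beta\quad\hbox{at }x=0,\qquad
\beta=\alpha+gv^{-\theta}\quad\hbox{at }x=1,\qquad g=\frac2{\gamma M}.
\end{equation}

Let $\Gamma$ be the {\it head} of the wave, that is, the backward
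characteristic from $(t,x)=(0,1)$ continued by reflection at both ends.
We call a solution {\it classical} if it is locally Lipschitz, has
$v>0$, and is $C^\infty$ up to the boundary in each region cut out by
$\Gamma$. Each region after the initial constant state carries a mixed
problem with data on one characteristic and one end of the tube. We use
the standard local theory of such problems \cite{LY} in the following
form: a classical solution exists on a maximal interval $[0,T^*)$, and
if $T^*<\infty$ then one of $v$, $1/v$, $\alpha$, $\beta$ is unbounded.
(In characteristic coordinates these problems are Volterra systems; see
\eqref{volt}.)

We write
$$
\langle\phi,\psi\rangle=\int_0^1\phi\psi\,dx+M\phi(1)\psi(1),\qquad
\|\phi\|^2=\langle\phi,\phi\rangle,\qquad
\Lambda(v)=\int_1^vs^{-\gamma}ds.
$$
Integration by parts gives, for Lipschitz $\phi$ with $\phi(0)=0$,
\begin{equation}\label{weak}
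\langle u_t,\phi\rangle=\int_0^1p(v)\phi'\,dx .
\end{equation}
The choice $\phi=u$ yields the energy identity
\begin{equation}\label{energy}
\frac12\|u\|^2=\frac1\gamma\int_0^1\Lambda(v)\,dx .
\end{equation}

The first wave is explicit. It is a simple wave with $\alpha=0$ and
$0<\beta\le g$. At the projectile $cv_t=p/M$, so $(1/c)_t=1/m$, where
$$
m=\frac{2\gamma M}{\gamma+1}.
$$
The backward characteristics are straight, and $c=(1+m-x)/(t+m)$ in the
wave. The head reaches the breech at $t=1$ and comes back along
$(1+m-x)(t+m)=(1+m)^2$. It meets the projectile at a time $t_1$ with
\begin{equation}\label{t1}
t_1+m=\frac{(1+m)^2}{m},\qquad c(t_1,1)=\Big(\frac m{1+m}\Big)^2 .
\end{equation}
We denote by $t_0=0<t_1<t_2<\cdots$ the times at which $\Gamma$ is at
the projectile.

Now follow any characteristic through its reflections. It carries
$\alpha$ on its forward pieces and $\beta$ on its backward pieces. By
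\eqref{dec} the carried quantity keeps its sign on each piece, and by
\eqref{bc} it does not decrease at a reflection. Hence
\begin{equation}\label{sign}
\alpha\ge0,\qquad\beta\ge0 .
\end{equation}
Since $v_t=u_x=(\alpha+\beta)/2$, we get $v\ge1$, $c\le1$ and
$0\le u(t,x)\le u(t,1)\le t/(\gamma M)$.

For an upper bound we need weights which compensate for the gain at
the projectile. For constants $\varepsilon,E>0$, let
$$
\sigma_\pm=\varepsilon\Big(E-\frac{u^2}2-\Lambda(v)\pm uv^{-\theta}\Big).
$$
We have $\partial_+u=c\beta$, $\partial_-u=-c\alpha$,
$\Lambda'=cv^{-\theta}$ and $(v^{-\theta})'=c-2kv^{-\theta}$. It follows that
$\partial_+\sigma_+=k\beta(\sigma_--\sigma_+)$ and
$\partial_-\sigma_-=k\alpha(\sigma_+-\sigma_-)$. Thus
$f_+=\sigma_+\alpha$ and $f_-=\sigma_-\beta$ satisfy
\begin{equation}\label{f}
\partial_+f_+=k\alpha(f_--f_+),\qquad \partial_-f_-=k\beta(f_+-f_-).
\end{equation}
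Suppose that on some time interval
\begin{equation}\label{cond}
\sigma_->0\quad\hbox{for }0\le x\le1,\qquad
g\sigma_+\sigma_-\le2\varepsilon u\quad\hbox{at }x=1 .
\end{equation}
We claim that the bounds $f_\pm\le1$ are preserved on that interval. At
the breech $f_+=f_-$. At the projectile
$\sigma_+-\sigma_-=2\varepsilon uv^{-\theta}$, so \eqref{bc} and
\eqref{cond} give
$$
f_--1\le\frac{\sigma_-}{\sigma_+}(f_+-1),\qquad 0<\frac{\sigma_-}{\sigma_+}\le1 .
$$
Hence the excess $(f_\pm-1)_+$ carried by a characteristic does not
increase at a reflection. By \eqref{f} and \eqref{sign}, between
reflections it grows at a rate at most $\sup k(\alpha+\beta)$ times the
largest excess at that time. Gronwall's inequality proves the claim.

Let $U_0=u(1,1)>0$. There is a constant $C_1$ such that, for $U\ge U_0$,
\begin{equation}\label{C1}
\Big|\frac{u^2}2+\Lambda(v)\mp uv^{-\theta}\Big|\le C_1U^2
\qquad\hbox{as long as }u(t,1)\le2U .
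\end{equation}
For $\gamma>1$ this is clear, because $\Lambda\le1/(\gamma-1)$. For
$\gamma=1$ we have $|\Lambda(v)_x|=|\beta-\alpha|/2\le u_x$, so
$\Lambda(v)\le\frac12\|u\|^2+u(t,1)$ by \eqref{energy}.

Consider the time interval on which $U\le u(t,1)\le2U$. Assume that
$\alpha,\beta\le N$ at its beginning, where $N\ge2gC_1U$. Take
$$
E=3C_1U^2,\qquad \varepsilon=\frac1{4C_1U^2N}.
$$
By \eqref{C1}, $1/(2N)\le\sigma_\pm\le1/N$. So $f_\pm\le1$ initially, and
\eqref{cond} holds because $g/N^2\le2\varepsilon U$. Therefore
$\alpha,\beta\le2N$ on the whole interval. Applying this to
$U=U_0,2U_0,4U_0,\dots$, with $N$ doubled at each step, we obtain
\begin{equation}\label{bound}
0\le\alpha,\beta\le C\big(1+u(t,1)\big),
\end{equation}
where $C$ is locally bounded as a function of $M$. In particular
$T^*=\infty$.

Next we compare two solutions by the relative energy of Dafermos
\cite{Daf}. Let $(\tilde v,\tilde u)$ be the solution just constructed
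for the mass $\tilde M$, and let $(v,u)$ be any locally Lipschitz
solution with $v>0$ for the mass $M$. The quantity
$$
W=\frac12\|u-\tilde u\|^2+\int_0^1\!\int_{\tilde v}^{v}
\big(p(\tilde v)-p(s)\big)\,ds\,dx
$$
satisfies $W(0)=0$ and
\begin{eqnarray*}
\dot W&=&-\int_0^1\tilde v_t\big(p(v)-p(\tilde v)-p'(\tilde v)(v-\tilde v)\big)dx\\
&&+\Big(1-\frac M{\tilde M}\Big)p(\tilde v)(u-\tilde u)\Big|_{x=1}.
\end{eqnarray*}
The first term is nonpositive, since $\tilde v_t\ge0$ and $p$ is convex.
This gives uniqueness. Together with \eqref{bound}, it also gives
continuous dependence on $M$, uniformly on bounded time intervals.

Finally, the head never loses its kink. Across a forward piece of
$\Gamma$, both $v$ and its tangential derivative $\beta$ are continuous.
The two traces of $\alpha$ then solve the same ordinary differential
equation \eqref{dec}, so they differ everywhere or nowhere on that
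piece. The same holds for $\beta$ on a backward piece. By \eqref{bc} the
jump is handed on at each reflection, and at $t=0$ it equals $g\ne0$.

We have proved the following.

\begin{thm}\label{T1}
For all $\gamma\ge1$ and $M>0$, the problem \eqref{sys}--\eqref{data} has
a global classical solution. It is unique among locally Lipschitz
solutions, depends continuously on $M$, and satisfies \eqref{bound}. The
function $\beta(t,1)$ has a nonzero jump at each $t_j$, $j\ge1$.
\end{thm}

\section{The limit profile for $\gamma>1$}

In this section $\gamma>1$, and we put
$$
\mu=\frac{\gamma+1}{2(\gamma-1)},\qquad\lambda=\mu-1>-\frac12,
\qquad\hbox{so that}\quad c=(\theta h)^{2\mu}.
$$
Let $z_j=z(t_j,1)$. Then $z_0=-1/\theta$, and by \eqref{t1}
\begin{equation}\label{z1}
z_1=\frac1\theta\Big(1-2\Big(\frac m{1+m}\Big)^{1/\mu}\Big).
\end{equation}
Thus $z_1>0$ exactly when
\begin{equation}\label{Mstar}
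M<M_*:=\frac{\gamma+1}{2\gamma(2^\mu-1)} .
\end{equation}

Two remarks, which are not used in the proof, indicate what to expect.
First, if $v$ grows linearly in time, then $\int^\infty c\,dt<\infty$.
The head then comes to rest in the mass coordinate, and its kink should
leave a mark on the limit profile.

Second, the case $\gamma=3$, $M\le2/3$ can be solved by hand. Here
$h=1/v$, $\partial_+y=w$ and $\partial_-y=z$, so the characteristics are
straight lines in the $(t,y)$ plane. With $T=t+m$, those of the first
wave are $y=1+m+zT$, and their reflections are $y=-(1+m)+wT$. No others
reach the breech, since $z_1\ge0$. Hence $v(t,0)=T/(1+m)$. At the
projectile $\dot h=-h/T-h^3/(2m)$ for $t>t_1$, and \eqref{t1} gives
$v(t,1)^2=2T^2/(1+m)^2-T/m$. The ratio of the pressures at the two ends
therefore tends to $2\sqrt2$ for all these $M$. The value
$(1-b)^{-3/2}$ predicted by \eqref{P} is strictly monotone in $M$.

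We now turn to the general case. By \eqref{sign}, $w$ is nonincreasing
and $z$ is nondecreasing in $t$, and both are nondecreasing in $x$. In
particular $-1/\theta\le z<u<w\le1/\theta$, so $\alpha$ and $\beta$ are
bounded by \eqref{bound}. Hence $w$ and $z$ converge uniformly as
$t\to\infty$. The bounded function $\int_x^1u\,dx+Mu(t,1)$ has the time
derivative $p(v(t,x))$, so the limit of $h$ is zero. Thus
$$
u,\ w,\ z,\ y/t\longrightarrow u_\infty(x)\quad\hbox{uniformly},\qquad
0<V:=u_\infty(1)\le1/\theta .
$$
The first limit in \eqref{P} would give $y(t,x)/y(t,1)\to Y(x)$. So
either limit in \eqref{P} implies
\begin{equation}\label{assume}
u_\infty=VY.
\end{equation}
In that case \eqref{energy} determines $V$:
\begin{equation}\label{VP}
V=V_P(M):=\Big(\frac{\gamma(\gamma-1)}2
\Big(M+\int_0^1s^2\varrho(s)\,ds\Big)\Big)^{-1/2}.
\end{equation}
By \eqref{kent}, $V_P$ is a real-analytic function of $M$.

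The head carries the value $z=z_{j-1}$ to the breech, where $w=-z$, and
brings $w$ back to the projectile. Hence
\begin{equation}\label{rec}
w(t_j,1)=-z_{j-1},\qquad z_j-z_{j-1}=2u(t_j,1)\ge2u(t_1,1).
\end{equation}
So there is a last return $t_n$, and $1\le n\le1/(\theta u(t_1,1))$. We
claim that
\begin{equation}\label{order}
z_0<\dots<z_{n-1}\le-V\le z_n<V .
\end{equation}
The bound $z_{n-1}\le-V$ follows from \eqref{rec} and $w(t,1)\ge V$. The
bound $z_n<V$ holds because $z_t=c\beta>0$ at $x=1$. Suppose that
$z_n<-V$. Since $z(t,x)\ge z(t,0)\to0$, the head would reach the breech
again. It would leave it with $w=-z_n>V$. Since $w(t,x)\le w(t,1)\to V$,
it would then reach the projectile again. This is impossible, so
\eqref{order} holds.

Next we express $u_\infty$ through the motion of the projectile. We use
the weak entropies of gas dynamics \cite{DiP,LPT}, which in the mass
coordinate are
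$$
\eta=\int_{-1}^1\psi(u+hs)(1-s^2)^\lambda ds,\qquad
q=c\int_{-1}^1s\,\psi(u+hs)(1-s^2)^\lambda ds .
$$
For smooth $\psi$, differentiation and one integration by parts give
$q_u=-\eta_v$ and $q_v=-c^2\eta_u$. Hence $\eta_t+q_x=0$. The
substitution $\xi=u+hs$ shows that
$$
q=\theta^{2\mu}\int_z^w\psi(\xi)(\xi-u)(w-\xi)^\lambda(\xi-z)^\lambda d\xi .
$$
Take $\psi$ even, with compact support in $(-V,V)$. Then $q(t,0)=0$ for
all $t$, and $q(t,1)=0$ for large $t$. Integrating over the strip, we get
\begin{equation}\label{limit}
\omega\int_0^1\psi(u_\infty(x))\,dx=\int_{-V}^V\psi(\xi)
\Big(\theta(1-\theta^2\xi^2)^\lambda+\theta^{2\mu}K(\xi)\Big)d\xi ,
\end{equation}
where $\omega=\int_{-1}^1(1-s^2)^\lambda ds$ and
\begin{equation}\label{K}
K(\xi)=\int_{z_0}^\xi\varphi(z,\xi)(\xi-z)^\lambda dz,\qquad
\varphi(z,\xi)=(u-\xi)(w-\xi)^\lambda\frac{dt}{dz}.
\end{equation}
In \eqref{K} the path of the projectile is parametrized by
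$z\in[z_0,V)$. Along it $dt/dz=1/(c\beta)$ and $w\ge V>\xi$. So $\varphi$
is smooth up to the ends of each interval between the points $z_j$,
and $K$ is continuous.

Assume \eqref{assume}. Then \eqref{limit} says that
$$
\frac\omega V\,\varrho\Big(\frac\xi V\Big)
=2\theta(1-\theta^2\xi^2)^\lambda+\theta^{2\mu}\big(K(\xi)+K(-\xi)\big),
\qquad|\xi|<V.
$$
By \eqref{kent} it follows that
\begin{equation}\label{smooth}
K(\xi)+K(-\xi)\in C^\infty(-V,V).
\end{equation}
On the other hand, \eqref{K} and \eqref{order} show that $K$ is smooth on
$(-V,V)\setminus\{z_n\}$. Suppose that $z_n\ne0$ and $z_n\ne-V$. Let
$\varphi_+$ be the branch of $\varphi$ for $z>z_n$, and let $\varphi_-$
be a smooth extension across $z_n$ of the branch for $z<z_n$. Near $z_n$,
the function $K$ is a smooth function plus
$$
K_1(\xi)=
\begin{cases}
0,&\xi\le z_n,\\[1mm]
\int_{z_n}^\xi(\varphi_+-\varphi_-)(z,\xi)\,(\xi-z)^\lambda dz,&\xi>z_n .
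\end{cases}
$$
As $\xi\downarrow z_n$,
$$
\frac{K_1(\xi)}{(\xi-z_n)^\mu}\longrightarrow
\frac{h(2h)^\lambda}{\mu c}
\Big(\frac1{\beta(t_n+,1)}-\frac1{\beta(t_n-,1)}\Big),
$$
where $h$ and $c$ are taken at $(t_n,1)$. This limit is not zero, by
Theorem \ref{T1}. A smooth function which vanishes on one side of a
point is flat there, so $K$ is not smooth at $z_n$. But $K$ is smooth at
$-z_n$, and this contradicts \eqref{smooth}. Therefore
\begin{equation}\label{exc}
\eqref{assume}\quad\Longrightarrow\quad z_n=0\quad\hbox{or}\quad z_n=-V_P(M).
\end{equation}
For $M<M_*$ we have $z_n\ge z_1>0$, so \eqref{assume} is false.

It remains to show that the alternatives in \eqref{exc} occur only for
isolated masses. Let $I_j$ be the set of $M$ for which $t_j$ exists. The
distance $L(t)$ travelled by the head solves $\dot L=c(t,X(L))$, where $X$
is the $2$-periodic function equal to $|1-L|$ on $[0,2]$. It is strictly
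increasing in $t$, continuous in $M$ by Theorem \ref{T1}, and
$L(t_j)=2j$. Hence $I_j$ is open. Moreover, if $M\in I_j$ tends to some
$M_0\in(0,\infty)\setminus I_j$, then $t_j(M)\to\infty$. Since $z(t,1)$
increases in $t$ and is continuous in $M$, in this case
\begin{equation}\label{edge}
\liminf z_j(M)\ge V(M_0)>0 .
\end{equation}

We claim that $z_j(M)$ is real-analytic on $I_j$. To see this we pass to
coordinates in which the domain is independent of $M$. For
$0\le r\le1$, give the label $r$ to the forward characteristic through
$(t,x)=(r,1-r)$. When a forward characteristic $r$ meets the
projectile, give the reflected one the label $s=r$. When a backward
characteristic $s$ meets the breech, give the reflected one the label
$r=s+1$. For $M\in I_j$ the labels fill the polygon
$0\le s\le r\le\min(s+1,j)$. The head cuts it into triangles along the
lines where $r$ or $s$ is an integer. We have $w=w(r)$, $z=z(s)$ and
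$z_j=z(j)$. From $x_s=ct_s$ and $x_r=-ct_r$ we find that
$A=\sqrt c\,t_r$ and $B=\sqrt c\,t_s$ satisfy
\begin{equation}\label{volt}
\begin{cases}
\displaystyle A_s=-\frac{\mu w'(r)}{w-z}B,\qquad B_r=\frac{\mu z'(s)}{w-z}A,&\\[3mm]
\displaystyle B=A,\qquad z'=-w'+\frac{4p}{M\sqrt c}A&\hbox{on }r=s,\\[3mm]
A=B,\qquad w(r)=-z(r-1)&\hbox{on }r=s+1,\\[2mm]
A=1,\qquad w=-z=1/\theta&\hbox{on }s=0 .
\end{cases}
\end{equation}
Here $p/\sqrt c$ is a constant multiple of $(w-z)^{\mu+1}$.

In a triangle $i\le s\le r\le i+1$, the data $w\in C^1$,
$A(\cdot,i)\in C^0$ and $z(i)$ are supplied by the preceding triangles.
Integrate the equation for $A$ from $s=i$ and the equation for $B$ from
$r=s$. Substitute the resulting expression for $A(s,s)$ in the boundary
conditions, and write $z=z(i)+\int_i^sz'$. This gives a fixed point
equation for the continuous functions $(A,B,z')$. Where $w>z$, its right
side is a real-analytic map of the unknowns, the data and $M$. Use the
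supremum norm with the weight $e^{-\ell(r+s)}$ for $A,B$ and
$e^{-2\ell s}$ for $z'$. Every term containing an unknown involves an
integration, and the derivative of the right side with respect to the
unknowns has norm $O(1/\ell)$. Taking $\ell$ large, we see that the
solution is unique. By the analytic implicit function theorem it
depends analytically on the data and on $M$. In the triangles next to
the breech both $w$ and $z$ are known, and the same argument applies to
$(A,B)$. The claim follows by induction over the triangles.

The analytic function $z_j(z_j+V_P)$ does not vanish identically on any
component of $I_j$. If the component has an endpoint in $(0,\infty)$,
this follows from \eqref{edge}. Otherwise the component is $(0,\infty)$,
and $z_j\ge z_1>0$ for $M<M_*$. So the zeros do not accumulate in $I_j$,
and by \eqref{edge} they do not accumulate in $(0,\infty)\setminus I_j$.
Finally, a compact interval of masses meets only finitely many $I_j$,
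by the bound on $n$ after \eqref{rec}.

We have now proved the main theorem.

\begin{thm}
Let $\gamma>1$. There is a set
$\mathcal E_\gamma\subset[M_*,\infty)$, possibly empty, with finitely many
points in each bounded interval, such that for every positive
$M\notin\mathcal E_\gamma$ neither limit in \eqref{P} holds. In
particular, Pidduck's conjecture is false for every $\gamma>1$.
\end{thm}

\section{The limit profile for $\gamma=1$}

In this section $p=c=1/v$. As in \cite{CCH}, we factor out the
expansion and use a relative entropy. The bound \eqref{bound} will then
turn convergence in the mean into uniform convergence.

Let $Z=Y/\|Y\|$. By \eqref{Y}, $\kappa\langle Y,\phi\rangle=\int\phi'/Y'$
whenever $\phi(0)=0$. The choice $\phi=Y$ gives $\kappa\|Y\|^2=1$, so
\begin{equation}\label{Z}
\langle Z,\phi\rangle=\int_0^1\frac{\phi'}{Z'}\,dx .
\end{equation}
Define
$$
R=\|y\|,\qquad\zeta=\frac yR,\qquad
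D=\frac12\|u-\dot R\zeta\|^2,\qquad S=-\int_0^1\log\frac{\zeta_x}{Z'}\,dx .
$$
Since $\dot R=\langle u,\zeta\rangle$, we have $\|u\|^2=\dot R^2+2D$. By
\eqref{Z} with $\phi=\zeta$,
\begin{equation}\label{S}
S=\int_0^1\Psi\Big(\frac{\zeta_x}{Z'}\Big)dx+\frac12\|\zeta-Z\|^2,\qquad
\Psi(s)=s-1-\log s\ge0 .
\end{equation}
By \eqref{weak}, $\langle u_t,y\rangle=1$. Differentiating $R^2$ twice, we
obtain
\begin{equation}\label{R}
R\ddot R=1+2D .
\end{equation}
The energy identity \eqref{energy} and \eqref{R} give
$$
G:=D+S=\log R-\frac12\dot R^2+\int_0^1\log Z'\,dx,\qquad
\dot G=-\frac{2D\dot R}R .
$$
Since $\dot R(0)=0$ and $\ddot R>0$, we have $\dot R\ge\dot R(1)>0$ for
$t\ge1$, and $R\to\infty$. The function $G$ is nonnegative and
nonincreasing. Hence $\dot R\to\infty$, $D$ is bounded, and
$\int_0^\infty D/R\,dt<\infty$. Integrating \eqref{R} we find
$$
\dot R(t)=\tau(t)+O(1),\qquad\tau(t):=\int_0^t\frac{dt}R .
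$$

Now take $\phi=Z$ in \eqref{weak}. By Jensen's inequality,
$$
\frac d{dt}\langle u,Z\rangle=\frac1R\int_0^1\frac{Z'}{\zeta_x}\,dx
\ge\frac{e^S}R\ge\frac{1+S}R .
$$
But $\langle u,Z\rangle\le\|u\|\le\tau+O(1)$. Thus
$\int_0^\infty S/R\,dt<\infty$, and so $\int_0^\infty G\,d\tau<\infty$. As $G$
is nonincreasing, $\tau G\to0$, that is,
\begin{equation}\label{rate}
\dot R\,(D+S)\longrightarrow0 .
\end{equation}

We have $u(t,1)\le\|u\|/\sqrt M$. So \eqref{bound} gives, for $t\ge1$,
$$
|(\log v)_x|=\frac{|\beta-\alpha|}2\le u_x\le C\dot R .
$$
Fix $\delta\in(0,1)$. If $|\log(\zeta_x/Z')|\ge\delta$ at some point, then it
is at least $\delta/2$ on an interval of length comparable to
$\delta/\dot R$. By \eqref{S}, $\dot RS$ is then bounded below by a
positive constant independent of $t$. In view of \eqref{rate}, this is
impossible for large $t$. Hence $v/R=\zeta_x\to Z'$ uniformly, which
gives the first limit in \eqref{P}. Also $\|u/\dot R-Z\|\to0$ by
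\eqref{S} and \eqref{rate}, and the functions $u/\dot R$ are uniformly
Lipschitz in $x$. So they converge uniformly to $Z$, which gives the
second limit.

This proves our last result.

\begin{thm}
Let $\gamma=1$. For every $M>0$, both limits in \eqref{P} hold uniformly
on $0\le x\le1$. Thus Pidduck's conjecture is true for the isothermal gas.
\end{thm}

\end{document}
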